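\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\td}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Singularity Resolution of Charged Quantum Black Holes in (A)dS\\ beyond Semiclassical States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Unitarity in unimodular time is known to resolve the Schwarzschild--(Anti-)de Sitter singularity for Gaussian states in a one-parameter family of quantum theories. We add electric charge and solve the dynamics for all self-adjoint extensions. For any extension, and any state obeying a regularity condition unrelated to semiclassicality, we prove that the quantum-corrected metric has bounded curvature and an analytic extension in which all causal geodesics are complete. We derive an optimal uncertainty relation between the minimal radius and the spread of the cosmological constant. It shows that no state can undercut the Gaussian value $r_{\min}$ by as much as $2\%$. We bound the probability of the wrong mass sign and prove that it never vanishes. Finally, we give a quantum-corrected Reissner--Nordstr\"om--(Anti-)de Sitter metric in closed form and show that it has no inner horizon below an explicit critical charge.
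\end{abstract}

\section{Introduction}

An observer who falls into a Schwarzschild black hole runs out of spacetime after a finite proper time. A unitarily evolving quantum state cannot end in this way. Gotay and Demaret therefore argued that unitarity removes a singularity whenever the chosen clock reaches it in finite time \cite{GD}. Unimodular gravity supplies such a clock \cite{HT}, and the idea has been applied to cosmology \cite{GT} and to planar black holes \cite{GMP}.

The closest earlier work is that of Gielen and Ried on Schwarzschild--(A)dS spacetime \cite{GR1,GR2}, summarised in \cite{Ried}. They found self-adjoint extensions labelled by a function $\chi(k)$, selected the family $\chi=\beta k$, and computed expectation values in Gaussian states. These define a metric with a minimal radius, and the mass has the sign of $\beta$. For sharply peaked states with vanishing mean cosmological constant, \cite{GR2} shows that the curvature is finite and that outgoing geodesics are complete. It also constructs a Kruskal extension, whose regularity at the horizon is supported numerically. With a different clock, Fragolino and Rastgoo found a minimal area set by a quantum uncertainty \cite{FR}. Charged Wheeler--DeWitt models appear in \cite{BN,CMS,BV}, but to our knowledge unitarity in unimodular time has not been imposed on them.

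In this paper we keep the quantisation and the definition of the corrected metric of \cite{GR1}, and remove the restrictions to zero charge, special extensions and Gaussian states. Our main results are geodesic completeness with bounded curvature (Theorem~\ref{thm:main}) and an optimal lower bound on the radius (Theorem~\ref{thm:radius}). We then determine in what sense the sign of the mass is fixed (Theorem~\ref{thm:mass}) and count the horizons of the charged metric (Theorem~\ref{thm:hor}). All four follow from writing the state as a function of the time at which it meets the singularity.

\section{Theoretical framework}

\subsection{Unimodular gravity with a Maxwell field}

We set $\hbar=c=8\pi G=1$ and add a Maxwell term to the Henneaux--Teitelboim action \cite{HT},
\begin{equation}
S=\frac12\int\td^4x\left[\sqrt{-g}\,(R-F_{\mu\nu}F^{\mu\nu})-2\Lambda(\sqrt{-g}-\partial_\mu T^\mu)\right].
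\end{equation}
On shell $\Lambda$ is constant and $\partial_\mu T^\mu=\sqrt{-g}$. The flux $T$ of $T^\mu$ through a hypersurface thus measures four-volume. This is unimodular time, and $\Lambda$ is its conjugate momentum.

\subsection{Symmetry reduced metric}

Following \cite{GR1} we take
\begin{equation}\label{eq:ansatz}
\td s^2=-\frac{\eta N^2}{\xi}\td t^2+\frac{\xi}{\eta}\td z^2+\eta^2\td\Omega^2 ,
\end{equation}
where $\eta>0$, $\xi\in\R$ and $N$ depend only on $t$. We add a potential $A_z(t)\,\td z$. After absorbing the coordinate volume into the variables, the Lagrangian is
\begin{equation}
L=N-\frac{\dot\xi\dot\eta}{N}+\frac{\eta^2\dot A_z^2}{N}-N\Lambda\eta^2+\Lambda\dot T .
\end{equation}
The momentum of $A_z$ is conserved. We call it $2Q$ and work at fixed $Q$. The Hamiltonian is
\begin{equation}\label{eq:ham}
H=-N\left[\pi_\eta\pi_\xi+w'(\eta)-\Lambda\eta^2\right]=0,\qquad w(\eta)=\eta+\frac{Q^2}{\eta}.
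\end{equation}
For $k=\pi_\xi\neq0$ the solutions are
\begin{equation}\label{eq:classical}
\eta^3=3k(\tau-T),\qquad k^2\xi=m-w(\eta)+\frac{\Lambda}{3}\eta^3 ,
\end{equation}
with constants $\tau$ and $m$. This is Reissner--Nordstr\"om--(A)dS spacetime with $m=2GM$, and the singularity is at $T=\tau$. Solutions with $k>0$ run into it (black holes) and those with $k<0$ emerge from it (white holes).

\section{Canonical quantisation}

With the ordering of \cite{GR1}, the constraint becomes
\begin{equation}
\im\partial_T\psi=\hat H_S\psi,\qquad \hat H_S=-\hat\Lambda=\frac{1}{\eta^2}\left(\partial_\eta\partial_\xi-w'(\eta)\right)
\end{equation}
on $L^2(\R_+\times\R,\eta^2\td\eta\,\td\xi)$. We first define $\hat H_S$ on smooth functions of compact support in $\eta>0$. Let $\tilde\psi(\eta,k)$ be the unitary Fourier transform in $\xi$, so that $\hat\xi=\im\partial_k$. Let $\mathfrak h_\pm=L^2(\R_\pm,\td k)$, with inner products $(\cdot,\cdot)_\pm$.

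\begin{proposition}\label{prop:ext}
For every $Q$, the self-adjoint extensions of $\hat H_S$ correspond one-to-one to unitary maps $U:\mathfrak h_+\to\mathfrak h_-$. The normalised solutions in the extension $U$ are
\begin{equation}\label{eq:sol}
\tilde\psi(\eta,k,T)=|k|^{-1/2}e^{-\im w(\eta)/k}\,\Phi\!\left(T+\frac{\eta^3}{3k},k\right).
\end{equation}
The restriction $\Phi_+$ of $\Phi$ to $k>0$ is an arbitrary unit vector in $L^2(\R,\td\tau;\mathfrak h_+)$, and the restriction to $k<0$ is $\Phi_-(\tau)=U\Phi_+(\tau)$.
\end{proposition}

\begin{proof}
The domain of the adjoint consists of those $\psi$ for which the distribution $\hat H_S\psi$ is square integrable. The Fourier transformed operator contains no $k$-derivatives, so by cutting off test functions near $k=0$ it suffices to impose this for $k\ne0$. On $kx>0$ define
\begin{equation}\label{eq:Psi}
\Psi(x,k)=|k|^{1/2}e^{\im w(\eta)/k}\tilde\psi(\eta,k),\qquad \eta=(3kx)^{1/3}.
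\end{equation}
This map is unitary, because $\eta^2|\td\eta|=|k\,\td x|$. It takes $\hat\Lambda=\eta^{-2}(-\im k\partial_\eta+w')$ to $-\im\partial_x$. The adjoint is therefore $-\im\partial_x$ on $H^1(\R_+;\mathfrak h_+)\oplus H^1(\R_-;\mathfrak h_-)$, and the closure is its restriction to $\Psi(0^\pm)=0$.

The deficiency spaces are $e^{-x}\mathfrak h_+$ and $e^{x}\mathfrak h_-$. By von Neumann's theorem \cite{RS}, self-adjoint extensions correspond to unitaries between them, that is, to boundary conditions $\Psi(0^-)=U\Psi(0^+)$. Set $\Phi_+=\Psi$ for $x>0$ and $\Phi_+=U^{-1}\Psi$ for $x<0$. The extension becomes $-\im\partial_x$ on $H^1(\R;\mathfrak h_+)$. Hence $e^{\im\hat\Lambda T}$ is the translation $x\mapsto x+T$, which gives \eqref{eq:sol}.
\end{proof}

This is a translation representation of the kind used by Lax and Phillips \cite{LP}. By \eqref{eq:classical}, the first argument of $\Phi$ is the time $\tau$ of arrival at the singularity. The extensions used in \cite{GR1,GR2} are those that conserve $|k|$,
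\begin{equation}\label{eq:chi}
(U\phi)(-k)=e^{\im\chi(k)}\phi(k),\qquad k>0 .
\end{equation}

\section{Results}

As in \cite{GR1,GR2,Ried}, the quantum-corrected metric is
\begin{equation}\label{eq:metric}
\td s^2=-\frac{\td T^2}{r^3X}+\frac{X}{r}\td z^2+r^2\td\Omega^2,\qquad r(T)=\langle\hat\eta\rangle,\quad X(T)=\langle\hat\xi\rangle ,
\end{equation}
where $\langle\hat\xi\rangle=\operatorname{Re}\int\eta^2\td\eta\,\td k\,\overline{\tilde\psi}\,\im\partial_k\tilde\psi$. Some condition on the state is needed for these integrals to exist. Let $\mathcal D$ be the Hilbert space of functions on $k\neq0$ with norm
\begin{equation}
\|\phi\|_{\mathcal D}^2=\int\td k\left(\omega|\phi|^2+\omega^{-1}|\partial_k\phi|^2\right),\qquad \omega=|k|^{1/3}+|k|^{-5/3}+Q^2|k|^{-7/3}.
\end{equation}
We call a normalised state \emph{admissible} if $\tau\mapsto\Phi(\tau,\cdot)$ extends to a holomorphic $\mathcal D$-valued function on a strip around the real axis, on which $(1+|\tau|)^n\|\Phi\|_{\mathcal D}$ is bounded for every $n$.

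An admissible state may have many peaks, entangle $\Lambda$ with $k$, or change the sign of the mass. For $Q=0$ the Gaussian states of \cite{Ried} are admissible. Admissible states are dense whenever $U$ maps $C_c^\infty(\R_+)$ into $\mathcal D$, as one sees from sums of products of Hermite functions of $\tau$ with test functions of $k$. This covers \eqref{eq:chi} for every smooth $\chi$. We do not claim that admissible states exist for arbitrarily irregular $U$.

\subsection{Singularity resolution}

\begin{theorem}\label{thm:main}
For every charge $Q$, every self-adjoint extension and every admissible state:
\begin{enumerate}
\item[(i)] $r$ and $X$ are real analytic, $r\ge c\,(1+|T|)^{1/3}$ for some $c>0$, and $X$ has finitely many zeros;
\item[(ii)] every scalar polynomial in the Riemann tensor of \eqref{eq:metric} is bounded;
\item[(iii)] the metric \eqref{eq:metric}, with $z\in\R$, has an analytic extension in which all timelike and null geodesics are complete.
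\end{enumerate}
\end{theorem}

We begin by computing $r$ and $X$. Differentiating \eqref{eq:sol} at fixed $\eta$ shows that $\hat\xi$ acts on $\Phi$ as
\begin{equation}\label{eq:xi}
\hat\xi=\im\partial_k-\frac{\im}{2k}-\frac{w(\eta)}{k^2}+\frac{\eta^3}{3k^2}(-\im\partial_\tau),\qquad \eta^3=3k(\tau-T).
\end{equation}
The second term drops out of the real part. For an operator $O$ define
\begin{equation}
q_\pm(\tau)=\operatorname{Re}\big(\Phi(\tau),O\Phi(\tau)\big)_\pm,\qquad
I_s[O](T)=\sum_\pm\int_0^\infty\td x\,(3x)^s\,q_\pm(T\pm x).
\end{equation}
Then
\begin{align}
r&=I_{1/3}\big[|k|^{1/3}\big],\label{eq:r}\\
X&=I_0[\im\partial_k]-I_{1/3}\big[|k|^{-5/3}\big]-Q^2I_{-1/3}\big[|k|^{-7/3}\big]+\tfrac13I_1\big[-\im|k|^{-1}\partial_\tau\big].\label{eq:X}
\end{align}
The classical singularity survives only in the kernels $x^s$, and all of them are locally integrable. Write $h\in S^s$ if $|\partial_T^jh|\le C_j(1+|T|)^{s-j}$ for all $j\ge0$.

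\begin{lemma}\label{lem}
Let the state be admissible and $s>-1$. Let $O$ be $\im\partial_k$, $-\im|k|^{-1}\partial_\tau$, or a power of $|k|$ bounded by a multiple of $\omega$. Then $I_s[O]$ is real analytic, belongs to $S^s$, and satisfies
\begin{equation}\label{eq:asym}
I_s[O](T)=|3T|^s\int q_\pm\,\td\tau+\mathcal O(|T|^{s-1})\qquad\text{as }T\to\mp\infty .
\end{equation}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\im\partial_k$ and the allowed powers of $|k|$, which include $|k|^{-1}$, define bounded forms on $\mathcal D$. So $\frac12[(\Phi(\bar\tau),O\Phi(\tau))_\pm+(O\Phi(\bar\tau),\Phi(\tau))_\pm]$ extends $q_\pm$ holomorphically. By Cauchy's estimates, this extension and all its derivatives decrease rapidly on a smaller strip. The integral defining $I_s$ converges locally uniformly there, which proves analyticity.

Write $(3x)^s\theta(x)=\kappa_0+\kappa_1$, where $\kappa_0$ is integrable and supported in $[0,1]$, and $\kappa_1\in S^s$. The two terms of $I_s$ are $\int(\kappa_0+\kappa_1)(\pm(\tau-T))\,q_\pm(\tau)\,\td\tau$. In the $\kappa_0$ part we let $T$-derivatives act on $q_\pm$, and the result decreases rapidly. In the $\kappa_1$ part we let them act on $\kappa_1$ and use
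\[
(1+|\tau-T|)^b\le(1+|T|)^b(1+|\tau|)^{|b|},\qquad b\in\R .
\]
This gives $I_s\in S^s$. The same inequality and the mean value theorem bound $|\kappa_1(\pm(\tau-T))-\kappa_1(\mp T)|$ by $C(1+|T|)^{s-1}(1+|\tau|)^{1+|s-1|}$, which gives \eqref{eq:asym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By the lemma, $r\in S^{1/3}$ and $X\in S^1$ are analytic. As $T\to\mp\infty$,
\begin{equation}
r=a_\pm|T|^{1/3}+\mathcal O(|T|^{-2/3}),\qquad X=d_\pm|T|-b_\pm|T|^{1/3}+\mathcal O(1).
\end{equation}
Here $a_\pm,b_\pm>0$, since they are positive multiples of moments of $|k|$ in the unit vectors $\Phi_\pm$. At each $T$ the state is normalised and $\eta>0$, so $r(T)>0$. Continuity gives the lower bound. Whatever the values of $d_\pm$, we have $|X|\to\infty$, so the analytic function $X$ has finitely many zeros.

(ii) Put $\rho=\int_0^T\td T/r^2$ and $f=-X/r$. Then
\begin{equation}\label{eq:static}
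\td s^2=-f\,\td z^2+\frac{\td\rho^2}{f}+r^2\td\Omega^2 .
\end{equation}
In the obvious orthonormal frame the Riemann tensor is diagonal on bivectors. With a prime for $\partial_\rho$, its eigenvalues are
\begin{equation}\label{eq:riem}
-\frac{f''}{2},\qquad-\frac{f'r'}{2r},\qquad-\frac{f'r'}{2r}-\frac{fr''}{r},\qquad\frac{1-fr'^2}{r^2}.
\end{equation}
By (i), $1/r\in S^{-1/3}$ and hence $f\in S^{2/3}$. The operator $\partial_\rho=r^2\partial_T$ maps $S^s$ to $S^{s-1/3}$. All four functions \eqref{eq:riem} thus lie in $S^0$, and any polynomial in them is bounded.

(iii) Since $r$ is comparable to $(1+|T|)^{1/3}$, so is $1+|\rho|$. Hence $\rho$ ranges over $\R$ and $|f|\le C(1+\rho^2)$. The zeros of $f$ divide the $(\rho,z)$ plane into finitely many blocks. The standard construction \cite{Walker,KS} glues copies of these blocks into an analytic spacetime with two properties. At each zero of $f$ bounding a block, both Eddington--Finkelstein charts $(\rho,z\pm\rho_*)$, with $\td\rho_*=\td\rho/f$, continue across it. At each simple zero there is also a Kruskal chart containing the bifurcation sphere.

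Consider a geodesic with affine parameter $\lambda\in[0,\lambda_*)$, $\lambda_*<\infty$, energy $E=f\dot z$ and angular momentum $L$. Set $\epsilon=1$ if it is timelike and $\epsilon=0$ if it is null. Then
\begin{equation}\label{eq:geo}
\dot\rho^2=E^2-V,\qquad\ddot\rho=-\tfrac12V',\qquad V=f\left(\epsilon+L^2/r^2\right).
\end{equation}
These identities extend to the horizons by continuity. Since $|V|\le C'(1+\rho^2)$, the solution $\rho(\lambda)$ extends analytically to all real $\lambda$. Let $\rho_0=\rho(\lambda_*)$.

A geodesic with an endpoint can be extended \cite[Lemma 5.8]{ON}, so it suffices to find an endpoint. The angular position converges, because its speed $|L|/r^2$ is bounded. If $f(\rho_0)\ne0$, then $\dot z=E/f$ is bounded near $\lambda_*$ and we are done. If $f(\rho_0)=0$ there are three cases.
\begin{itemize}
\item $E\neq0$. Choose the sign with $\dot\rho(\lambda_*)=\pm E$. Then
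\[
\frac{\td}{\td\lambda}(z\mp\rho_*)=\frac{E\mp\dot\rho}{f}=\frac{\epsilon+L^2/r^2}{E\pm\dot\rho}
\]
is bounded near $\lambda_*$. The endpoint lies in an Eddington--Finkelstein chart.
\item $E=0$ and $V'(\rho_0)\neq0$. Then $f'(\rho_0)\ne0$, and the geodesic approaches $\rho_0$ inside one block at constant $z$. It converges to a point of the bifurcation sphere.
\item $E=0$ and $V'(\rho_0)=0$. Then $\dot\rho(\lambda_*)=0$, and uniqueness for \eqref{eq:geo} gives $\rho\equiv\rho_0$. The geodesic is a horizon generator. An affine parameter is the Kruskal null coordinate if $f'(\rho_0)\neq0$, and the Eddington--Finkelstein null coordinate otherwise. Both range over $\R$.\qedhere
\end{itemize}
\end{proof}

Theorem~\ref{thm:main} concerns the curvature of the metric \eqref{eq:metric}. For inverse powers of the radius operator there is a sharp limit to what unitarity achieves.

\begin{proposition}\label{prop:limit}
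In an admissible state, $\langle\hat\eta^{-p}\rangle$ is bounded in $T$ for $0<p<3$. In every normalised state of every extension, $\langle\hat\eta^{-3}\rangle=\infty$ on a set of times of positive measure.
\end{proposition}

\begin{proof}
The first claim is Lemma~\ref{lem} applied to $I_{-p/3}[|k|^{-p/3}]$. For the second, let $q(\tau)=\int_0^\infty\min(1,k^{-1})|\Phi|^2\td k$, which is integrable and positive on a set of positive measure. We have $3\langle\hat\eta^{-3}\rangle\ge\int_0^\infty q(T+x)\,\td x/x$. If this is finite, then
\[
\frac1\varepsilon\int_0^\varepsilon q(T+x)\,\td x\le\int_0^\varepsilon q(T+x)\frac{\td x}{x}\to0\qquad\text{as }\varepsilon\to0 .
\]
By Lebesgue's differentiation theorem, $q(T)=0$ for almost every such $T$.
\end{proof}

\subsection{Minimal radius}

The constant $c$ in Theorem~\ref{thm:main} depends on the state. We now bound the radius in terms of just two quantities: the conserved standard deviation $\Delta\Lambda$ of $\hat\Lambda$, and the geometric mean $\bar k=\exp\langle\ln|k|\rangle$ at time $T$. In the extensions \eqref{eq:chi}, $\bar k$ is conserved as well. Admissibility is not needed here.

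\begin{theorem}\label{thm:radius}
For every $Q$, every self-adjoint extension and every state with finite $\Delta\Lambda$ and $\langle|\ln|k||\rangle$,
\begin{equation}\label{eq:bound}
r(T)\ge c_*\left(\frac{3\bar k}{\Delta\Lambda}\right)^{1/3},\qquad c_*=6\left(\frac{e_0}{7}\right)^{7/6},
\end{equation}
where $e_0$ is the lowest eigenvalue of $-\partial_x^2+|x|^{1/3}$ on $\R$. The constant is optimal in each extension \eqref{eq:chi}, and
\begin{equation}\label{eq:enclosure}
0.668<\frac35\Big(\frac{4\sqrt3}{5}\Big)^{1/3}\le c_*\le\frac{\Gamma(2/3)}{2^{1/6}\sqrt\pi}<0.681 .
\end{equation}
\end{theorem}

\begin{proof}
We start with a scaling argument of the type used for time--energy relations in \cite{BF}. For normalised $g\in H^1(\R)$ let $K=\|g'\|^2$ and $W=\int|x|^{1/3}|g|^2\td x$. Under $g\to b^{1/2}g(bx)$ the energy $K+W$ becomes $b^2K+b^{-1/3}W$. Its minimum over $b>0$ is $7K^{1/7}(W/6)^{6/7}$. The variational principle therefore gives
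\begin{equation}\label{eq:1d}
WK^{1/6}\ge c_* ,
\end{equation}
with equality for the ground state $g_0$. By even reflection, \eqref{eq:1d} also holds for normalised $H^1$ functions on a half-line, \emph{with no boundary condition}. For this reason $U$ will not enter.

Let $\Psi$ be the function \eqref{eq:Psi} at time $T$, and let $n(k)=\int|\Psi|^2\td x$ be the probability density of $k$. For almost every $k$ with $n(k)>0$, the function $n^{-1/2}e^{-\im\langle\hat\Lambda\rangle x}\Psi(x,k)$ is a normalised $H^1$ function on a half-line. Call its two functionals $K_k$ and $W_k$. Then $\int nK_k\,\td k=(\Delta\Lambda)^2$. Using \eqref{eq:1d} and then Jensen's inequality twice,
\begin{align*}
r=\int n\,(3|k|)^{1/3}W_k\,\td k&\ge c_*\int n\,(3|k|)^{1/3}K_k^{-1/6}\,\td k\\
&\ge c_*(3\bar k)^{1/3}\exp\Big(-\frac16\int n\ln K_k\,\td k\Big)\ge c_*\Big(\frac{3\bar k}{\Delta\Lambda}\Big)^{1/3}.
\end{align*}
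For optimality take $\Phi_+=g_0(\tau)\phi(k)$ in an extension \eqref{eq:chi}. At $T=0$ the ratio of the two sides of \eqref{eq:bound} is $\langle|k|^{1/3}\rangle/\bar k^{1/3}$. This tends to $1$ as the support of $\phi$ shrinks to a point $k_c>0$.

The upper bound in \eqref{eq:enclosure} is the value of $WK^{1/6}$ for a Gaussian. For the lower bound, scale to $K=1$ and put $p=|g|^2$ and $P(x)=\int_{-\infty}^xp-\frac12$. Since $\int pP^2=\frac1{12}$, we have
\[
\int p^2=-\int p'P\le2\|g'\|\,\|gP\|=\frac1{\sqrt3},
\]
which is a case of Sz.-Nagy's inequality. For any $R>0$, the Cauchy--Schwarz inequality now gives
\[
R^{1/3}-W\le\int_{-R}^R\big(R^{1/3}-|x|^{1/3}\big)p\,\td x\le\Big(\frac{R^{5/3}}{5\sqrt3}\Big)^{1/2}.
\]
Choosing $R=4\sqrt3/5$ yields $W\ge\frac35R^{1/3}$.
\end{proof}

The sharply peaked Gaussian states of \cite{Ried,GR2} have $\bar k=k_c$, $\Delta\Lambda=\sigma_\Lambda/\sqrt2$ and
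\begin{equation}\label{eq:rmin}
r_{\min}=\frac{\Gamma(2/3)}{\sqrt\pi}\,\ell,\qquad\ell=\Big(\frac{3k_c}{\sigma_\Lambda}\Big)^{1/3}.
\end{equation}
This corresponds to the upper value in \eqref{eq:enclosure}. Hence every state with the same $\bar k$ and $\Delta\Lambda$ has $r>0.98\,r_{\min}$, whatever its charge, its mass or the extension.

\subsection{Mass sign of general states}

In \cite{GR1,Ried} the mass is read off from expectation values. To obtain its full distribution, we quantise $m$ in \eqref{eq:classical} with symmetric ordering. By \eqref{eq:xi}, its action on $\Phi$ is
\begin{equation}
\hat m=k\hat\xi k+w(\hat\eta)-\tfrac16\big(\hat\Lambda\hat\eta^3+\hat\eta^3\hat\Lambda\big)=\im k^2\partial_k+\im k .
\end{equation}
The unitary change of variables $u=1/k$, $\varphi=|k|\Phi$ turns this into $-\im\partial_u$. The black hole mass $\hat m_+$ and the white hole mass $\hat m_-$ are thus momentum operators on opposite half-lines, with domains $H_0^1(\R_\pm,\td u)$. As usual for a momentum on a half-line, the probability density of $m_\pm$ is $\int\td\tau\,|\check\varphi_\pm(\tau,m)|^2$. Here $\check\varphi_\pm$ is the Fourier transform in $u$ of $\varphi_\pm$, extended by zero.

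\begin{theorem}\label{thm:mass}
\begin{enumerate}
\item[(i)] Let $U$ be given by \eqref{eq:chi} with $\chi=\beta k$, $\beta\ne0$. On every state with $\Phi_\pm$ in the domain of $\hat m_\pm$,
\begin{equation}\label{eq:sum}
\hat m_++U^{-1}\hat m_-U=\beta k^2 .
\end{equation}
If $\delta=\|(U^{-1}\hat m_-U-\hat m_+)\Phi_+\|$ is the root mean square change of mass, then
\begin{equation}\label{eq:cheb}
\operatorname{Prob}(\beta m_\pm\le0)\le\left(\frac{\Delta(k^2)}{\langle k^2\rangle}+\frac{\delta}{|\beta|\langle k^2\rangle}\right)^2 .
\end{equation}
\item[(ii)] In every state of every extension, both signs of $m_+$ and of $m_-$ have nonzero probability.
\item[(iii)] There is no extension in which $m_+$ and $m_-$ have the same distribution in all states.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The boundary condition reads $\varphi(-u)=e^{\im\beta/u}\varphi(u)$ for $u>0$. Differentiating it gives \eqref{eq:sum}. With $D=U^{-1}\hat m_-U-\hat m_+$ we then have $2\hat m_+=\beta k^2-D$ and $2U^{-1}\hat m_-U=\beta k^2+D$. It follows that
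\[
\big\|(2\hat m_\pm-\beta\langle k^2\rangle)\Phi_\pm\big\|\le|\beta|\,\Delta(k^2)+\delta .
\]
If $\beta m\le0$, then $|2m-\beta\langle k^2\rangle|\ge|\beta|\langle k^2\rangle$. Chebyshev's inequality gives \eqref{eq:cheb}.

(ii) The Fourier transform of a nonzero $L^2$ function supported on a half-line is the boundary value of a nonzero Hardy function. It is therefore nonzero almost everywhere \cite{Duren}. By Fubini's theorem, the density of $m_\pm$ is positive for almost every $m\in\R$.

(iii) For a product state $g(\tau)\varphi(u)$ with normalised factors, the mean of $e^{-\im m_\pm}$ is $(\varphi_\pm,Z_\pm\varphi_\pm)$. Here $Z_\pm$ translates by one unit towards larger $u$ and then restricts to $\R_\pm$. Equal distributions in all states would imply $Z_+=U^{-1}Z_-U$, by polarisation. But $Z_+$ is an isometry, while $Z_-$ annihilates functions supported in $(-1,0)$.
\end{proof}

Part (i) extends the rule $\operatorname{sgn}M=\operatorname{sgn}\beta$ of \cite{GR1}, with an error bound, to all states with a small relative spread in $k^2$ and a small relative change of mass. The tunnelling states of \cite{GR1} escape the rule because their mass changes by a large amount. Part (ii) shows that no boundary condition makes the rule exact. Part (iii) may be compared with effective loop models, in which the two masses fail to Poisson commute \cite{BMM}.

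\subsection{Quantum-corrected Reissner--Nordstr\"om--(A)dS metric}

For an explicit metric take $\chi=\beta k$ and
\begin{equation}\label{eq:state}
\Phi=\Big(\frac{\sigma_\Lambda^2}{\pi}\Big)^{1/4}e^{\im\Lambda_c\tau-\sigma_\Lambda^2\tau^2/2}\,e^{-\im\beta k/2}\phi_0(|k|).
\end{equation}
Here $\phi_0$ is any real function, normalised on $\R_+$, with $\phi_0(|k|)\in\mathcal D$. Let $\mu_s=\int_0^\infty k^s\phi_0^2\,\td k$. Equations \eqref{eq:r} and \eqref{eq:X} give, without approximation,
\begin{equation}\label{eq:exact}
r=\mu_{1/3}J_{1/3},\qquad X=\frac\beta2-\mu_{-5/3}J_{1/3}-Q^2\mu_{-7/3}J_{-1/3}+\frac{\Lambda_c}{3}\mu_{-1}J_1 ,
\end{equation}
where the $J_s$ are absolute moments of a normal distribution,
\begin{equation}\label{eq:J}
J_s(T)=\frac{\sigma_\Lambda}{\sqrt\pi}\int_\R\td x\,|3x|^se^{-\sigma_\Lambda^2(x+T)^2}
=\Big(\frac{3}{\sigma_\Lambda}\Big)^s\frac{\Gamma(\frac{1+s}{2})}{\sqrt\pi}\,{}_1F_1\Big(-\frac s2;\frac12;-\sigma_\Lambda^2T^2\Big).
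\end{equation}
Both $r$ and $X$ are even. As in the uncharged case, $r$ has its only minimum at the throat $T=0$. The horizons are the zeros of $X$.

\begin{theorem}\label{thm:hor}
For the states \eqref{eq:state}, the number of horizons on each side of the throat, counted with multiplicity, is restricted as follows.
\begin{center}
\begin{tabular}{l|c|c|c}
 & throat & $\Lambda_c\le0$ & $\Lambda_c>0$\\\hline
$X(0)>0$ & spacelike & $1$ & $0$ or $2$\\
$X(0)<0$ & timelike & $0$ or $2$ & $1$ or $3$
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By \eqref{eq:exact} and \eqref{eq:J}, $e^{\sigma_\Lambda^2T^2}X$ is a positive multiple of
\[
h(T)=\int_\R Y(x)\,e^{-\sigma_\Lambda^2x^2-2\sigma_\Lambda^2Tx}\,\td x,\qquad
yY=\frac{\Lambda_c}{3}\mu_{-1}y^4-\mu_{-5/3}y^2+\frac\beta2y-Q^2\mu_{-7/3},
\]
with $y=|3x|^{1/3}$. By Descartes' rule this polynomial has at most two positive roots if $\Lambda_c\le0$, and at most three if $\Lambda_c>0$. So the even function $Y$ changes sign at points $x_1,\dots,x_n$, with $n\le4$ or $n\le6$ respectively.

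We now use Laguerre's argument \cite{PS}. Applying $\prod_j(\partial_T+2\sigma_\Lambda^2x_j)$ to $h$ multiplies the integrand by $\prod_j2\sigma_\Lambda^2(x_j-x)$. The new integrand has one sign, so the result has no zeros. By Rolle's theorem each factor lowers the number of zeros by at most one. Hence $X$ has at most $n$ zeros with multiplicity, and at most $n/2$ of them have $T>0$.

As $T\to\infty$, $X\to-\infty$ if $\Lambda_c\le0$ and $X\to+\infty$ if $\Lambda_c>0$. The sign of $X(0)$ thus fixes the parity of the number of zeros. By \eqref{eq:metric} it also fixes the causal character of the throat.
\end{proof}

For $X(0)>0$ there is therefore no inner horizon. The trapped interior passes directly into a white hole, and a second horizon, if present, is cosmological. For $X(0)<0$ the throat is either a traversable wormhole or lies behind an outer and an inner horizon, which may coincide.

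The formulas simplify in the sharply peaked limit $\mu_s\to k_c^s$. Put $2GM=\beta k_c^2/2$ and use \eqref{eq:rmin} together with $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$. The condition $X(0)>0$ becomes
\begin{equation}\label{eq:Qc}
Q^2<Q_c^2=\frac{\sqrt3}{2}\,r_{\min}\left(2GM-r_{\min}+\frac{\pi\Lambda_c\,r_{\min}^3}{3\,\Gamma(2/3)^3}\right).
\end{equation}
Classically, an arbitrarily small charge creates an inner horizon. Here a finite charge is needed. After rescaling $z\to k_cz$, the metric on either side of the throat is
\begin{equation}
\td s^2=-\mathcal F\,\td z^2+\frac{k_c^2\,T'(r)^2}{r^4\,\mathcal F}\,\td r^2+r^2\td\Omega^2,\qquad\mathcal F=-\frac{k_c^2X}{r},
\end{equation}
where $T(r)$ is the same function as in \cite{Ried,GR2}. The expansion $J_s=|3T|^s\big[1+s(s-1)/(4\sigma_\Lambda^2T^2)+\mathcal O(T^{-4})\big]$ gives, for $r\gg\ell$,
\begin{equation}
\mathcal F=1-\frac{2GM}{r}+\frac{Q^2}{r^2}\left(1+\frac{\ell^6}{18r^6}+\dots\right)-\frac{\Lambda_cr^2}{3}\left(1+\frac{\ell^6}{6r^6}+\dots\right),
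\end{equation}
where the dots are of order $\ell^{12}/r^{12}$. At $Q=0$ we recover the metric of \cite{GR1,GR2}. The classical asymptotics hold exactly only in the sharply peaked limit: for $\Lambda_c=0$, \eqref{eq:exact} gives $g^{rr}\to\mu_{1/3}^5\mu_{-5/3}$, which exceeds $1$ by Jensen's inequality.

\section{Summary and conclusion}

Singularity resolution by unitarity in unimodular time requires neither a semiclassical state, nor a special boundary condition, nor vanishing charge. Every admissible state gives a causally geodesically complete spacetime of bounded curvature. The radius obeys the optimal bound \eqref{eq:bound}, which Gaussian states saturate to within $2\%$. In the explicit charged metric, the inner horizon is absent below the critical charge \eqref{eq:Qc}.

We have also found limits of the mechanism. The sign of the mass can be fixed only up to a nonzero probability, no extension preserves the mass distribution of all states, and none keeps $\langle\hat\eta^{-3}\rangle$ finite. All results refer to the symmetry reduced model, and the geometric ones to the prescription \eqref{eq:metric}. Rotation, collapse and stability under inhomogeneous perturbations remain open.

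\medskip
\noindent\textbf{Note on related geometries.} The removal of an inner horizon by a minimal radius is known in other settings: for postulated black-bounce metrics (E. Franzin, S. Liberati, J. Mazza, A. Simpson and M. Visser, arXiv:2104.11376) and for loop-inspired models (A. Alonso-Bardaji, D. Brizuela and R. Vera, arXiv:2302.10619; see also arXiv:2312.11450). Theorem~\ref{thm:hor} and \eqref{eq:Qc} derive it from unitarity, with the classical constraint unchanged.

\end{document}
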